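\documentclass[10pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tJ}{\widetilde{J}}
\newcommand{\tM}{\widetilde{\mathcal{M}}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\sgn}{\mathrm{sgn}}

\begin{document}

\title[Floer moduli spaces for parametrized action functionals]{The Floer moduli spaces of parametrized action functionals are ordinary Floer moduli spaces}
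\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourgeois and Oancea computed the dimension of moduli spaces of parametrized Floer trajectories by means of an auxiliary Hamiltonian on $W\times T^*\Lambda$. We prove that, for Morse--Bott--Smale data, these spaces are diffeomorphic to moduli spaces of ordinary Floer trajectories of that Hamiltonian, for a suitable compatible almost complex structure. We also extend the index formula to arbitrary degenerate asymptotes.
\end{abstract}

\maketitle

\section{Main definition and main theorem}

\subsection{The parametrized action functional}
Let $(W,\omega)$ be a symplectic manifold of dimension $2n>0$ such that $\omega$ and $c_1(W)$ vanish on $\pi_2(W)$, and let $\Lambda$ be an $m$-manifold. All loops in $W$ will be contractible. A smooth function $H:S^1\times W\times\Lambda\to\R$ determines the functional
$$
A_H(\gamma,\lambda)=-\int_{D^2}\widehat\gamma^*\omega-F_\gamma(\lambda),\qquad
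F_\gamma(\lambda)=\int_{S^1}H(\theta,\gamma(\theta),\lambda)\,d\theta,
$$
where $\widehat\gamma$ is a disc bounded by $\gamma$. Appendix~\ref{app:ex} contains examples. Signs are as in~\cite{BO}: $\omega(X_H,\cdot)=dH$, and $T^*\Lambda$ carries the form $d\lambda\wedge dp$.

\subsection{Critical points}
A pair $c=(\gamma,\lambda)$ is critical if $\gamma$ is an orbit of $H_\lambda=H(\cdot,\cdot,\lambda)$ and $dF_\gamma(\lambda)=0$. Following Bourgeois and Oancea~\cite{BO}, consider the Hamiltonian
$$
\tH(\theta,x,\lambda,p)=H(\theta,x,\lambda)\qquad\text{on }W\times T^*\Lambda .
$$
Let $p_c$ be the primitive of $-\p_\lambda H(\theta,\gamma(\theta),\lambda)$ with mean zero. The $1$-periodic orbits of $\tH$ are the loops $(\gamma,\lambda,p_c+p_0)$ with $c$ critical and $p_0\in T^*_\lambda\Lambda$. Their Robbin--Salamon index~\cite{RS} is denoted $\mu(c)$. The main theorem of~\cite{BO} states that the linearized gradient flow equation of $A_H$ between nondegenerate critical points $c_-$, $c_+$ has Fredholm index $\mu(c_+)-\mu(c_-)$.

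The gradient flow of $A_H$ and the Floer equation of $\tH$ thus have moduli spaces of the same expected dimension. Our purpose is to show that they have the same moduli spaces.

The closest earlier result is due to Abbondandolo and Merry~\cite{AM}, and concerns the Rabinowitz functional, for which $\Lambda=\R$. They construct an isomorphism between the two chain complexes by counting solutions of a hybrid problem. They point out that there is no evident correspondence between the trajectories, and no reason for the identification of generators to be a chain map. Correspondences of trajectories are known for a different comparison, between a Lagrange multiplier functional and its restriction to the constraint~\cite{SX,FW,F}.

\subsection{The parametrized Floer equation}\label{sec:hyp}
Fix a metric $g$ on $\Lambda$ and a family $J=(J^\theta_\lambda)$ of compatible almost complex structures on $W$, and put $g_J=\omega(\cdot,J\cdot)$. A \emph{parametrized trajectory} is a solution $u:\R\times S^1\to W$, $\lambda:\R\to\Lambda$ of
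\begin{equation}\label{eq:par}
\p_su+J^\theta_{\lambda}(\p_\theta u-X_{H_\lambda}(u))=0,\qquad
\dot\lambda=\vec\nabla F_{u(s,\cdot)}(\lambda)
\end{equation}
which converges in $C^1$ to critical points as $s\to\pm\infty$. The linearization of \eqref{eq:par} is denoted $D_{(u,\lambda)}$.

Fix a compact set $K\subset W\times\Lambda$ and an interval $[a,b]$. A trajectory is \emph{admissible} if it takes values in $K$ and its action stays in $[a,b]$. Let $\cP$ be the set of critical points which are admissible as constant trajectories. We make three assumptions.
\begin{description}
\item[(Isolation)] Admissible trajectories take values in the interior of $K$.
\item[(Morse--Bott)] $\cP$ is a closed manifold, and $T_c\cP$ is the kernel of the Hessian of $A_H$ at every $c\in\cP$.
\item[(Regularity)] Let $v^1,\dots,v^N$, $N\ge1$, be nonconstant admissible trajectories with $v^i(+\infty)=v^{i+1}(-\infty)$. For all smooth compactly supported $f^i$, the equations $D_{v^i}\xi^i=f^i$ have solutions which converge exponentially to vectors in $T\cP$ and satisfy $\xi^i(+\infty)=\xi^{i+1}(-\infty)$.
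\end{description}
The first is void when $W$ and $\Lambda$ are closed and $K=W\times\Lambda$. The third is the usual Morse--Bott--Smale condition: it holds when the linearized operators are onto and the fibered products over the evaluation maps are transverse. For nondegenerate critical points it just says that each $D_{(u,\lambda)}$ is onto, which is a generic property~\cite[Theorem~4.1]{BOt}.

For distinct components $P_\pm$ of $\cP$, let $\cM(P_-,P_+)$ be the manifold of admissible trajectories from $P_-$ to $P_+$.

\subsection{The correspondence theorem}
Let $\tJ=(\tJ^\theta)$ be a loop of compatible almost complex structures on $W\times T^*\Lambda$.

\medskip\noindent{\bf Main Definition.} \emph{The space $\tM(P_-,P_+;\tJ)$ consists of the solutions of
$$
\p_sw+\tJ^\theta(\p_\theta w-X_{\tH}(w))=0,\qquad w:\R\times S^1\to W\times T^*\Lambda,
$$
whose projection to $W\times\Lambda$ lies in $K$, and which converge in $C^1$ at $\pm\infty$ to orbits lying over $P_\pm$, the orbit at $-\infty$ having $p_0=0$.}

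\medskip
The condition $p_0=0$ removes the $m$ extra parameters of the orbits of $\tH$. The metric $g$ splits $T(T^*\Lambda)$ as $T\Lambda\oplus T\Lambda$, and $I_\eps(\ell,\varpi)=(-\eps\varpi,\eps^{-1}\ell)$ is a compatible almost complex structure on $T^*\Lambda$ for every $\eps>0$.

\medskip\noindent{\bf Main Theorem.} \emph{Under the assumptions of \S\ref{sec:hyp} there exist $\eps>0$ and a smooth family $J'=(J'^{\,\theta}_\lambda)$ of compatible almost complex structures on $W$ such that $\tJ=J'\oplus I_\eps$ has the following property. For all distinct components $P_\pm$ of $\cP$, the space $\tM(P_-,P_+;\tJ)$ is cut out transversely, and there is a diffeomorphism
$$
\cM(P_-,P_+)\ \cong\ \tM(P_-,P_+;\tJ).
$$
It takes the shift by $\eps s_0$ to the shift by $s_0$, and commutes up to homotopy with the evaluation maps to $P_\pm$.}

\medskip
The moduli spaces may have any dimension and need not be compact modulo shifts. In the nondegenerate case, comparing dimensions recovers the formula of~\cite{BO} for regular data. Comparing rigid trajectories gives the following.

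\begin{corollary}
Suppose in addition that the points of $\cP$ are nondegenerate. Then the differentials over $\Z/2$ on the vector space generated by $\cP$, defined by counting the isolated points of $\cM/\R$ and of $\tM/\R$, are equal.
\end{corollary}

The index formula itself needs none of the three assumptions. Write $\mathrm{null}(c)$ for the dimension of the kernel of the Hessian at $c$.

\begin{theorem}\label{thm:index}
Let $(u,\lambda)$ be a parametrized trajectory between arbitrary critical points $c_\pm$. Let $1<p<\infty$, and let $\delta_\pm\ne0$ be sufficiently small. On sections which are of class $W^{1,p}$, respectively $L^p$, after multiplication by $e^{\delta_\pm|s|}$ near $\pm\infty$, the operator $D_{(u,\lambda)}$ is Fredholm and
$$
\ind\,D_{(u,\lambda)}=\mu(c_+)-\mu(c_-)-\tfrac12\sgn(\delta_-)\,\mathrm{null}(c_-)-\tfrac12\sgn(\delta_+)\,\mathrm{null}(c_+).
$$
\end{theorem}

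This is the easy, linear counterpart of the Main Theorem, and is proved in Appendix~\ref{app:index}. It contains the theorem of~\cite{BO}. Morse--Bott cases were treated in~\cite{BOg,CF,MP,AM}.

\begin{remark}
The structure $\tJ$ depends on $K$ and $[a,b]$. We do not discuss orientations, and we do not claim that the diffeomorphisms extend to the compactifications by broken trajectories.
\end{remark}

\section{Proof of the main theorem}

The proof combines two limits. The first makes the motion in $T^*\Lambda$ fast compared with the motion in $W$. It is an adiabatic limit of the kind studied by Salamon and Weber~\cite{SW}, but it leads to a metric on $W\times T^*\Lambda$ which is not compatible with the symplectic form. The second repairs this by averaging, as in homogenization theory: a rapidly oscillating compatible structure on $W$ acts like a large multiple of $g_J$. We show that regularity survives both limits. The diffeomorphism is then the flow of a complete vector field, as in Ehresmann's fibration theorem.

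\subsection{A family of gradient equations}\label{sec:family}
Identify $T^*\Lambda$ with $T\Lambda$, choose a metric on $W$, and embed $W$ and $\Lambda$ isometrically in Euclidean spaces. Sections become vector valued functions, and $\bar v$ denotes the mean of $v$ over $S^1$. We write $\Pi$ for the orthogonal projection onto a tangent space and $\nabla$ for the Levi-Civita connections. The curvature and second fundamental form of $\Lambda$ are $R$ and $h$, so that $\p v=\nabla v+h(\p\lambda,v)$. Define $\Omega$ by $\langle\Omega\,\cdot,\cdot\rangle=\omega$.

A \emph{datum} is a triple $\bd=(\eps,t,G)$, where $0<\eps<1$, $t\in[0,1]$, and $G=(G^\theta_\lambda)$ is a smooth family of Riemannian metrics on $W$, viewed as positive endomorphisms of $TW$. For a loop $(\gamma,\lambda,q)$ in $W\times T\Lambda$ put
$$
\cA_{\eps,t}=-\int_{D^2}\widehat\gamma^*\omega+\int_{S^1}\Big(\eps^{-1}\langle q,\dot\lambda\rangle-tH(\theta,\gamma(\theta),\lambda(\theta))-(1-t)F_\gamma(\lambda(\theta))\Big)d\theta .
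$$
Its negative gradient equation for the $L^2$-metric of $G\oplus g\oplus g$ is the following system $\cF(w)=0$ for a map $w=(u,\lambda,q)$ on $Z=\R\times S^1$:
\begin{align}
G\p_su+\Omega(\p_\theta u-X)&=0,\label{E1}\\
\p_s\lambda-\eps^{-1}\nabla_\theta q-Y&=0,\label{E2}\\
\nabla_sq+\eps^{-1}\p_\theta\lambda&=0.\label{E3}
\end{align}
Here $X=tX_1+(1-t)X_0$ and $Y=tY_1+(1-t)Y_0$, where, omitting $s$,
\begin{align*}
X_1&=X_{H_{\lambda(\theta)}}(\theta,u(\theta)),& X_0&=\int_{S^1}X_{H_{\lambda(\theta')}}(\theta,u(\theta))\,d\theta',\\
Y_1&=\vec\nabla_\lambda H(\theta,u(\theta),\lambda(\theta)),& Y_0&=\vec\nabla F_u(\lambda(\theta)).
\end{align*}
We put $z_s=(\p_s\lambda,\nabla_sq)$ and $w_s=(\p_su,z_s)$. Equations \eqref{E2} and \eqref{E3} give
\begin{equation}\label{eq:dq}
\eps^{-1}\p_\theta q=\p_s\lambda-Y-h(\nabla_sq,q).
\end{equation}

The critical points of $\cA_{\eps,t}$ are the loops $(c,\eps tp_c+q_0)$, with $c=(\gamma,\lambda)$ critical for $A_H$ and $q_0\in T_\lambda\Lambda$. The critical value is $A_H(c)$. An element $(\zeta,\ell,\pi)$ of the kernel of the Hessian has $\ell$ constant, by \eqref{E3}. The linearizations of \eqref{E1} and of the mean of \eqref{E2} then give $(\zeta,\ell)\in T_c\cP$, if $c\in\cP$. Hence this kernel is the orthogonal sum of
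\begin{equation}\label{eq:ker}
\{(\zeta,\ell,\eps t\varpi):(\zeta,\ell)\in T_c\cP\}\quad\text{and}\quad\{(0,0,v):v\in T_\lambda\Lambda\},
\end{equation}
where $\varpi$ is the primitive of $-\nabla_{(\zeta,\ell)}\vec\nabla_\lambda H$ with mean zero. We call the two summands \emph{horizontal} and \emph{vertical}. In particular $\cA_{\eps,t}$ is Morse--Bott over $\cP$.

A \emph{$\bd$-trajectory} is a smooth solution with $(u,\lambda)$ in $K$ which converges in $C^1$ to critical points over $\cP$. A \emph{$\bd$-chain} is a nonempty finite sequence of nonconstant $\bd$-trajectories with matching ends, such that $\bar q=0$ at the initial end. We treat a chain as one map on an ordered union of cylinders, and take norms and integrals over all of them. The action decreases along a chain, and
\begin{equation}\label{eq:energy}
\int\big(\langle G\p_su,\p_su\rangle+|z_s|^2\big)\le b-a.
\end{equation}

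We write $\|\xi\|$ for the norm in $L^2(Z)$ and $\|\xi(s)\|$ for the norm in $L^2(S^1)$. With $Z_s=[s,s+1]\times S^1$ we put
$$
\|\xi\|_{\sup}=\sup_s\|\xi(s)\|,\qquad\|\xi\|_\ul=\sup_s\|\xi\|_{L^2(Z_s)},\qquad\|\xi\|_\Sigma=\sum_{j\in\Z}\|\xi\|_{L^2(Z_j)}.
$$
Constants $C_0$ depend only on the objects fixed in \S\ref{sec:hyp} and on the embeddings. Constants $C$ may also depend on a bound, over $S^1\times K$, for $G$, $G^{-1}$ and the first derivatives of $G$ along $W\times\Lambda$. They depend neither on $\eps$ and $t$, nor on the $\theta$-derivatives of $G$.

\subsection{Oscillating almost complex structures}

\begin{lemma}\label{lem:osc}
For $0<\eps<1$ there is a smooth family $\widehat J(\psi)$, $\psi\in S^1$, of compatible almost complex structures on $W$, depending also on $(\theta,\lambda)$, such that $\eps\int_{S^1}g_{\widehat J(\psi)}\,d\psi=g_J$.
\end{lemma}

\begin{proof}
View $(TW,J,g_J)$ as a Hermitian bundle over $S^1\times W\times\Lambda$. Choose a countable, locally finite cover by domains of unitary frames, and a subordinate partition of unity $\rho_i$. Let $\kappa_i$ be complex conjugation in the $i$-th frame. It is a symmetric involution which anticommutes with $J$. Choose nonzero odd smooth functions $\phi_i$ on $S^1$ with disjoint supports, and put $S(\psi)=\sum_i\rho_i\phi_i(\psi)\kappa_i$. For $\chi>0$, the endomorphism $Je^{\chi S}$ is a compatible complex structure with metric $g_J(\cdot,e^{\chi S}\cdot)$. Moreover
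$$
\int_{S^1}e^{\chi S(\psi)}d\psi=\int_{S^1}\cosh\Big(\chi\sum_i\rho_i\phi_i(\psi)\Big)d\psi\cdot\mathrm{Id}.
$$
The scalar on the right increases from $1$ to $\infty$ with $\chi$, and has positive derivative. So it equals $1/\eps$ for a unique smooth positive function $\chi$ on $S^1\times W\times\Lambda$. Take $\widehat J=Je^{\chi S}$.
\end{proof}

For $k\in\mathbb N$, let $J_k$ be obtained from $\widehat J$ by putting $\psi=k\theta$. We shall use two paths of data, with parameter $r\in[0,1]$:
\begin{equation}\label{eq:paths}
\mathrm{(I)}\quad(\eps,r,g_J),\qquad\qquad\mathrm{(II)}\quad\big(\eps,1,(1-r)g_J+r\eps g_{J_k}\big).
\end{equation}
For fixed $\eps$, the constants $C$ are uniform in $r$ and $k$. At the end of path (II), the substitution $(u,\lambda,p)(s,\theta)=(u,\lambda,q/\eps)(\eps s,\theta)$ turns \eqref{E1}--\eqref{E3} into the Floer equation of $\tH$ for $J_k\oplus I_\eps$.

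\subsection{The linearized operator}
For $\xi=(\zeta,\xi')$ and $\xi'=(\ell,\pi)$ put
$$
L^\pm_1\zeta=\pm G\nabla_s\zeta+\Omega\nabla_\theta\zeta,\qquad
L^\pm_2\xi'=\big(\pm\nabla_s\ell-\eps^{-1}\nabla_\theta\pi,\ \pm\nabla_s\pi+\eps^{-1}\nabla_\theta\ell\big).
$$
The linearization of $\cF$ at a solution is $D=L_1^+\oplus L_2^++B$. The term $B\xi$ has order zero and does not involve $\pi$. By \eqref{E3}, its last two components are
\begin{equation}\label{eq:B}
R(\ell,\nabla_sq)q-\nabla_\xi Y,\qquad R(\ell,\p_s\lambda)q.
\end{equation}
The formal adjoint is $D^*=L_1^-\oplus L_2^-+B'$. Since $|\p_\theta u|\le C(1+|\p_su|)$, a bound $|q|\le C_0$ implies
\begin{equation}\label{eq:Bbound}
|B\xi|+|B'\xi|\le C(1+|w_s|)|\xi|+C\|\xi(s)\|.
\end{equation}
Let $\langle\cdot,\cdot\rangle_G$ be the $L^2(S^1)$-product defined by $G\oplus g\oplus g$. Green's formula reads
\begin{equation}\label{eq:green}
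\frac d{ds}\langle\xi,\eta\rangle_G=\int_{S^1}\big(\langle D\xi,\eta\rangle-\langle\xi,D^*\eta\rangle\big)d\theta.
\end{equation}
We put $\|\nabla\xi'\|_\eps^2=\|\nabla_s\xi'\|^2+\eps^{-2}\|\nabla_\theta\xi'\|^2$.

\begin{lemma}\label{lem:garding}
Along a $\bd$-trajectory, every section of class $H^1$ satisfies
$$
\|\nabla\zeta\|\le C\|L_1^\pm\zeta\|+C\|(1+|\p_su|)\zeta\|,\qquad
\|\nabla\xi'\|_\eps\le\|L_2^\pm\xi'\|+C_0\big\||z_s|\xi'\big\|.
$$
\end{lemma}

\begin{proof}
We may assume that the section is smooth with compact support. Expand the square of $L_1^\pm\zeta$ in the metric $G^{-1}$. The square terms control $|\nabla\zeta|^2$. The cross term is $\pm2\omega(\nabla_\theta\zeta,\nabla_s\zeta)$, which does not involve $G$. Integration by parts bounds its integral by $C\int(|du||\zeta||\nabla\zeta|+|du|^2|\zeta|^2)$. This gives the first inequality. For the second,
$$
\|L_2^\pm\xi'\|^2=\|\nabla\xi'\|^2_\eps\mp2\eps^{-1}\int\langle R(\p_s\lambda,\p_\theta\lambda)\ell,\pi\rangle,
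$$
and $\eps^{-1}|\p_\theta\lambda|\le|z_s|$.
\end{proof}

We shall use three standard facts. They concern only data in a compact smooth family, so that no uniformity in $\eps$ or $k$ is involved.
\begin{enumerate}
\item[(a)] The system is elliptic, since $\alpha G+\beta\Omega$ is invertible for real $(\alpha,\beta)\ne0$. Bounds in $W^{1,4}(Z_s)$, uniform in $s$, therefore imply smoothness and bounds on all derivatives.
\item[(b)] Suppose that a trajectory converges exponentially, that $f$ decays exponentially, and that $\|\xi\|_\ul<\infty$. If $D\xi=f$ or $D^*\xi=f$, then $\xi$ converges exponentially to elements of \eqref{eq:ker}. One sees this by expanding in eigenvectors of the Hessian, which is self-adjoint for $\langle\cdot,\cdot\rangle_G$ with compact resolvent. Along a constant trajectory with $f=0$, the section $\xi$ is a constant element of \eqref{eq:ker}.
\item[(c)] Exponentially convergent trajectories form the zero set of a smooth Fredholm section, over the Banach manifold of maps converging to the critical manifolds with a small exponential weight. See~\cite{BOm,BOt} for this setup.
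\end{enumerate}
The same facts hold for \eqref{eq:par}.

\subsection{A priori estimates}
We use Ladyzhenskaya's inequality on $Z$ in the form
\begin{equation}\label{eq:lady}
\|f\|_{L^4}^4\le2\|f\|^2\,\|\p_sf\|\,\big(\|f\|+2\|\p_\theta f\|\big).
\end{equation}
It follows by multiplying the bounds $f^2\le2\int|f\p_sf|\,ds$ and $f^2\le\int(f^2+2|f\p_\theta f|)\,d\theta$ and integrating.

\begin{lemma}\label{lem:apriori}
There are $\eps_0,Q>0$, independent of $t$ and $G$, such that for $\eps\le\eps_0$ every $\bd$-chain satisfies
$$
|q|\le Q,\qquad\|q\|_\ul\le C_0\sqrt\eps,\qquad\|w_s\|+\|\nabla w_s\|+\|w_s\|_{L^4}+\|w_s\|_{\sup}\le C.
$$
\end{lemma}

\begin{proof}
\emph{The function $q$.} Let $M=\sup|q|$, which is finite. By \eqref{E3} the mean of $\nabla_sq$ vanishes, so $\frac d{ds}\bar q=\int h(\p_s\lambda,q)\,d\theta$. The integrand is normal to $\Lambda$ at $\lambda(s,\theta)$. The loop $\lambda(s,\cdot)$ has length at most $\eps\|z_s(s)\|$, so the normal component of $\bar q$ at that point is at most $C_0M\eps\|z_s(s)\|$. Thus
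$$
\tfrac d{ds}|\bar q|^2\le C_0\eps M^2\|z_s(s)\|^2,
$$
and \eqref{eq:energy} gives $|\bar q|^2\le C_0\eps M^2$. By \eqref{eq:dq} we have $\|q-\bar q\|_\ul\le C_0\eps(1+M)$. Hence $\|q\|_\ul\le C_0\sqrt\eps(1+M)$.

Now use the coordinates $(s,\vartheta)=(s,\eps\theta)$ on the universal cover. Equations \eqref{E2} and \eqref{E3} give $\nabla_s^2q+\nabla_\vartheta^2q=-\nabla_\vartheta Y$, so that
$$
\tfrac12\Delta|q|^2=|\nabla q|^2+\langle\nabla_\vartheta q,Y\rangle-\p_\vartheta\langle q,Y\rangle\ge-C_0-\p_\vartheta\langle q,Y\rangle.
$$
A function $\phi\ge0$ on the unit disc with $\Delta\phi\ge f_0+\mathrm{div}f$ satisfies $\phi(0)\le C_0(\|\phi\|_{L^2}+\sup|f_0|+\sup|f|)$, by~\cite[Theorem~8.17]{GT}. By periodicity, the $L^2$-norm of $q$ on a unit disc in the new coordinates is at most $C_0\|q\|_\ul$. Therefore $M^2\le C_0(\sqrt\eps M(1+M)+1+M)$. For small $\eps$ this bounds $M$.

\emph{The derivative $z_s$.} We have $Dw_s=0$ and $w_s\in L^2$, and the coefficients of $D$ are bounded along each individual trajectory. So $w_s\in H^1$, by Lemma~\ref{lem:garding} applied with cut-off functions. Put $N=\|\nabla z_s\|_\eps$. Lemma~\ref{lem:garding}, \eqref{eq:B} and \eqref{eq:lady} give
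$$
N^2\le C_0\|z_s\|_{L^4}^4+C,\qquad\|z_s\|_{L^4}^4\le C_0N(1+\eps N).
$$
For $\eps$ small in terms of $C_0$ we obtain $N+\|z_s\|_{L^4}\le C$.

\emph{The derivative $\p_su$.} We first show that the energy of $u$ does not concentrate. On a disc of radius $\frac12$ we have $\int|du|^2\le C$. Given a small $\rho$, the Courant--Lebesgue argument yields a concentric disc $U$, of radius between $\rho$ and $\sqrt\rho$, such that $\mathrm{length}(u(\p U))^2\le C/|\log\rho|$. This loop bounds a disc in a chart with area at most $C/|\log\rho|$. Since $\omega$ vanishes on $\pi_2(W)$, equation \eqref{E1} gives
$$
\int_U\langle G\p_su,\p_su\rangle=\int_Uu^*\omega-\int_U\omega(\p_su,X)\le C/|\log\rho|+C\sqrt\rho.
$$
Tile $Z$ by squares of side $\rho$, with $1/\rho$ an integer. On each square $\|f\|_{L^4}^4\le C_0\|f\|_{L^2}^2(\|df\|_{L^2}^2+\rho^{-2}\|f\|_{L^2}^2)$. Summing for $f=|\p_su|$, we get
$$
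\|\p_su\|_{L^4}^4\le C|\log\rho|^{-1}\|\nabla\p_su\|^2+C\rho^{-2}.
$$
On the other hand, Lemma~\ref{lem:garding} and \eqref{eq:Bbound} give $\|\nabla\p_su\|^2\le C(1+\|\p_su\|^4_{L^4})$. A small $\rho$ closes the estimate. The bound on $\|w_s\|_{\sup}$ follows from the $H^1$-bound.
\end{proof}

From now on $\eps\le\eps_0$. Apply Lemma~\ref{lem:garding} to a cut-off of a section $\eta=(\eta_1,\eta')$, and use $\||w_s|\eta\|\le C\|\eta\|^{1/2}\|\eta\|_{H^1}^{1/2}$. This gives, along any chain,
\begin{equation}\label{eq:local}
\|\nabla\eta\|_\ul+\eps^{-1}\|\nabla_\theta\eta'\|_\ul\le C\big(\|D^*\eta\|_\ul+\|\eta\|_\ul\big).
\end{equation}

\subsection{Estimates near the critical set}
Let $\sigma(y)$ be the distance from $y\in\R$ to the finite set $A_H(\cP)$. For a solution $w$ put $y(s)=\cA_{\eps,t}(w(s))$ and $x(s)=(u(s,\cdot),\lambda(s,\cdot))$. The next lemma is a uniform version of \L ojasiewicz's argument.

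\begin{lemma}\label{lem:length}
Let $w$ be a solution with bounded derivatives, with $(u,\lambda)$ in $K$, $|q|\le Q$ and $y\in[a,b]$. Then
\begin{gather}
\mathrm{dist}_{H^1}(x(s),\cP)\le C\|w_s(s)\|,\qquad\sigma(y(s))\le C\|w_s(s)\|^2,\label{eq:loj}\\
\int_{s_1}^{s_2}\|w_s(s)\|\,ds\le C\int_{y(s_2)}^{y(s_1)}\frac{dy}{\sqrt{\sigma(y)}},\qquad\|w_s\|_\Sigma\le C,\label{eq:length}
\end{gather}
and $w$ converges exponentially, with all derivatives, to critical points over $\cP$. The same holds for solutions of \eqref{eq:par}.
\end{lemma}

\begin{proof}
Fix $s$, and put $\varrho=\|w_s(s)\|$ and $\lambda_0=\lambda(s,0)$. Since $\|\p_\theta x(s)\|\le C(1+\varrho)$, it suffices to prove \eqref{eq:loj} for small $\varrho$. We have $|\lambda-\lambda_0|\le\varrho$. Equation \eqref{E1} and the mean of \eqref{eq:dq} show that the $L^2$-gradient of $A_H$ at $(u(s),\lambda_0)$ is $O(\varrho)$. Pairing \eqref{eq:dq} with $\lambda-\lambda_0$ gives
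$$
\eps^{-1}\int\langle q,\p_\theta\lambda\rangle\,d\theta=\int\langle Y,\lambda-\lambda_0\rangle\,d\theta+O(\varrho^2).
$$
By Taylor's formula, the Hamiltonian terms of $\cA_{\eps,t}$ add up to
$$
-F_{u(s)}(\lambda_0)-\int\langle Y,\lambda-\lambda_0\rangle\,d\theta+O(\varrho^2).
$$
Hence $y(s)=A_H(u(s),\lambda_0)+O(\varrho^2)$. By the Arzel\`a--Ascoli theorem, $(u(s),\lambda_0)$ is $H^1$-close to $\cP$ when $\varrho$ is small. Near $\cP$, the Morse--Bott condition bounds the $H^1$-distance to $\cP$ by a multiple of the gradient, and the difference of the actions by a multiple of its square. This proves \eqref{eq:loj}.

We have $-Cy'\ge\|w_s(s)\|^2$. By \eqref{eq:loj} it follows that $-Cy'\ge\|w_s(s)\|\sqrt{\sigma(y)}$, which gives the first inequality in \eqref{eq:length}, and that $-Cy'\ge\sigma(y)$. Put $d_j=y(j)-y(j+1)$. The minimum of $\sigma$ on $[y(j+1),y(j)]$ is at most $Cd_j$. So is its maximum, since $\sigma$ is $1$-Lipschitz. Thus
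$$
\|w_s\|_{L^2(Z_j)}\le C\sqrt{d_j}\le C\int_{y(j+1)}^{y(j)}\sigma^{-1/2},
$$
and $\sigma^{-1/2}$ is integrable on $[a,b]$. Finally, $-Cy'\ge\sigma(y)$ shows that $y$ converges exponentially to critical values. So $\|w_s\|_{L^2(Z_s)}$ decays exponentially, and elliptic estimates for $Dw_s=0$ give the decay of all derivatives. For \eqref{eq:par} the proof is the same, with $\lambda=\lambda_0$.
\end{proof}

We now extend the elements of \eqref{eq:ker} along trajectories. A vector field on $\cP$ gives a smooth map $c\mapsto(\zeta_c,\ell_c,\varpi_c)$ into $C^1(S^1)\times\{\text{constants}\}\times C^1(S^1)$. The set $\cP$ is a compact submanifold of the Hilbert space of $L^2$-loops in the ambient Euclidean space. Using a tubular neighbourhood and a cut-off, extend the map to this Hilbert space, so that it and its derivative are bounded. Evaluating at $x(s)$ gives a \emph{horizontal model section}
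$$
e=(\Pi\zeta,\Pi\ell,\eps t\,\Pi\varpi)
$$
along any trajectory. A \emph{vertical model section} is $e=(0,0,\Pi v)$, for a constant vector $v$. At any critical point over $\cP$, finitely many fixed model sections span \eqref{eq:ker}.

\begin{lemma}\label{lem:model}
Along any chain, a model section satisfies $\|De(s)\|\le C\|w_s(s)\|$, where $C$ may depend on the choice of model.
\end{lemma}

\begin{proof}
The term $\nabla_se$, the terms containing a derivative of $G$, and the curvature terms in \eqref{eq:B} are $O(\|w_s(s)\|)$ in $L^2(S^1)$. For $v$ independent of $\theta$ we have
\begin{equation}\label{eq:Piv}
\eps^{-1}|\nabla_\theta(\Pi v)|\le C_0\eps^{-1}|\p_\theta\lambda||v|=C_0|\nabla_sq||v|.
\end{equation}
This settles the vertical case, and the term $\eps^{-1}\nabla_\theta(\Pi\ell)$ in the horizontal case. The remaining terms involve neither $\eps$ nor $q$. They define a function of $x(s)$ with values in $L^2(S^1)$, which is Lipschitz on $H^1$-bounded sets and vanishes on $\cP$ by \eqref{eq:ker}. Now use \eqref{eq:loj}.
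\end{proof}

\subsection{Stability of regularity}
A \emph{test section} along a chain is a smooth section $\eta$ which converges at each end of each cylinder to an element of \eqref{eq:ker}. These limits are required to match at the breaking points, to be vertical at the initial end, and to vanish at the final end. A datum is \emph{regular} if all its chains lie over the interior of $K$ and carry no nonzero test section with $D^*\eta=0$.

We introduce one more datum $\bd_0$, to be thought of as $\eps=0$. Its trajectories are the admissible parametrized trajectories, with $q=0$. Its sections have $\ell$ and $\pi$ independent of $\theta$. Its operator is $D_{(u,\lambda)}\oplus\nabla_s$, with the first row multiplied by $G=g_J$.

The datum $\bd_0$ is regular. Indeed, let $\eta=(\eta_1,\eta_2,\eta_3)$ be a test section with $D^*\eta=0$. Then $\eta_3$ is parallel and vanishes at the final end, so $\eta_3=0$. By \eqref{eq:green} and (Regularity), the pair $(\eta_1,\eta_2)$ is orthogonal to all compactly supported sections.

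\begin{proposition}\label{prop:stab}
Let $\bd_\nu$ and $\bd$ be of one of the following two kinds:
\begin{enumerate}
\item[(i)] $\bd_\nu=(\eps_\nu,t_\nu,g_J)$ with $\eps_\nu\to0$, and $\bd=\bd_0$;
\item[(ii)] $\bd_\nu$ lies on path {\rm(II)} with $\eps$ fixed and $k=k_\nu\to\infty$, and $\bd=(\eps,1,g_J)$.
\end{enumerate}
If $\bd$ is regular, there is a constant $C_1$ such that, for large $\nu$, all $\bd_\nu$-chains lie over the interior of $K$ and all test sections satisfy
\begin{equation}\label{eq:key}
\|\eta\|_{\sup}\le C_1\|D^*\eta\|_\Sigma.
\end{equation}
\end{proposition}

\begin{proof}
Let $w_\nu$ be $\bd_\nu$-chains. We pass to subsequences without comment, and assume that $t_\nu$ converges.

\emph{Step 1: local limits.} Recenter $w_\nu$ at arbitrary points $s_\nu$. By Lemma~\ref{lem:apriori} and the equations, $w_\nu$ is locally bounded in $W^{1,4}$ and $(w_\nu)_s$ is locally bounded in $H^1$. So $w_\nu\to w$ locally uniformly, and $(w_\nu)_s\to w_s$ in $L^4_{\mathrm{loc}}$.

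In case (i) we have $q=0$ by Lemma~\ref{lem:apriori}, and $\p_\theta\lambda=0$ by \eqref{E3}. Passing to the limit in \eqref{E1} and in the mean of \eqref{eq:dq} gives \eqref{eq:par}.

In case (ii), Lemma~\ref{lem:osc} shows that the coefficients $G_\nu(\theta,u_\nu,\lambda_\nu)$ converge weak-$*$ in $L^\infty$ to $g_J(\theta,u,\lambda)$, on each $Z_s$ and on each circle. The same holds for the first derivatives of $G_\nu$ along $W\times\Lambda$. Since $\p_su_\nu$ converges strongly, $w$ solves the equations of $\bd$.

In both cases the actions converge for each $s$. In case (i) this uses $\eps^{-1}\int\langle q,\p_\theta\lambda\rangle=-\int\langle q,\nabla_sq\rangle$. By (a) and Lemma~\ref{lem:length}, $w$ is a $\bd$-trajectory.

\emph{Step 2: the limit chain.} We may assume that the initial and final actions of $w_\nu$ do not depend on $\nu$. Between them, consider each gap of the set $A_H(\cP)$, and recenter at the point where the action is the midpoint of the gap. The limits are nonconstant. Two of them agree up to a shift if their centers stay at bounded distance. Otherwise their action intervals have disjoint interiors. Removing repetitions, we obtain trajectories $w^1,\dots,w^N$, with centers $s^i_\nu$, whose action intervals tile the action interval of $w_\nu$.

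The complement of the windows $[s^i_\nu-T,s^i_\nu+T]$ consists of $N+1$ \emph{necks}, which may contain breaking points of $w_\nu$. Write $o(1)$ for a quantity which tends to zero as first $\nu\to\infty$ and then $T\to\infty$. On each neck the action is within $o(1)$ of a critical value, so \eqref{eq:length} gives
\begin{equation}\label{eq:neck}
\int_{\text{neck}}\|(w_\nu)_s(s)\|\,ds=o(1).
\end{equation}
Hence the ends of the $w^i$ match, and $w^1$ starts at $\bar q=0$. So $(w^1,\dots,w^N)$ is a $\bd$-chain. Any other local limit is a shift of some $w^i$, or a critical point over $\cP$. All of these lie over the interior of $K$. Recentering at points over $\p K$ now shows that the same holds for $w_\nu$ when $\nu$ is large.

\emph{Step 3: limits of test sections.} If \eqref{eq:key} fails, there are chains $w_\nu$ and test sections $\eta_\nu$ with $\|\eta_\nu\|_{\sup}=1$ and $\|D_\nu^*\eta_\nu\|_\Sigma\to0$. By \eqref{eq:local}, after any recentering $\eta_\nu$ converges weakly in $H^1_{\mathrm{loc}}$ to a section $\eta$ along the local limit $w$. It converges in $L^2(S^1)$, locally uniformly in $s$. In case (i), \eqref{eq:local} also shows that $\eta_2$ and $\eta_3$ are independent of $\theta$.

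We claim that $D^*\eta=0$. Let $\xi$ be a smooth compactly supported section for the datum $\bd$, and let $\xi_\nu$ be its projection to the tangent spaces along $w_\nu$. In case (ii), Step~1 shows that $D_\nu\xi_\nu\to D\xi$ weakly in $L^2$. In case (i) the terms containing $\eps_\nu^{-1}$ tend to zero, by \eqref{eq:Piv} and because $\nabla_sq_\nu\to0$. So $D_\nu\xi_\nu$ converges weakly, and averaging the last two components of the limit over $S^1$ gives $D\xi$. In both cases
$$
\int\langle D\xi,\eta\rangle=\lim\int\langle D_\nu\xi_\nu,\eta_\nu\rangle=\lim\int\langle\xi_\nu,D_\nu^*\eta_\nu\rangle=0.
$$

\emph{Step 4: crossing the necks.} Let $\eta^i$ be the limit along $w^i$. By (b), it converges at both ends to elements of \eqref{eq:ker}. For a model section $e$, the function $\langle e,\eta_\nu\rangle_{G_\nu}$ is continuous across the breaking points of $w_\nu$. By \eqref{eq:green}, Lemma~\ref{lem:model} and \eqref{eq:neck}, it varies by $o(1)$ on each neck. It vanishes at the final end, and also at the initial end if $e$ is horizontal. On the $i$-th window it converges to $\langle e,\eta^i\rangle_G$. Since model sections span \eqref{eq:ker}, it follows that $(\eta^1,\dots,\eta^N)$ is a test section. As $\bd$ is regular, all $\eta^i$ vanish. Consequently $\langle e,\eta_\nu\rangle_{G_\nu}\to0$ uniformly along the whole chain.

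Finally, recenter at points where $\|\eta_\nu(s_\nu)\|\ge\frac12$. The limit $\eta$ is nonzero, so the limit $w$ is not a shift of any $w^i$, and is therefore constant. By (b), $\eta$ is a constant element of \eqref{eq:ker}. It is orthogonal to all model sections, so it vanishes. This is a contradiction.
\end{proof}

\subsection{Continuation}
Fix $P_-\neq P_+$. Let $\cM_\bd$ be the space of $\bd$-trajectories from a critical point over $P_-$ with $\bar q=0$ to a critical point over $P_+$.

\begin{proposition}\label{prop:cont}
Let $\bd_r$ be one of the paths \eqref{eq:paths}. Suppose that for all $r$ the $\bd_r$-chains lie over the interior of $K$ and satisfy \eqref{eq:key} with the same constant. Then the spaces $\cM_{\bd_r}$ are cut out transversely. They are diffeomorphic to each other, equivariantly for shifts, and compatibly with the evaluation maps up to homotopy.
\end{proposition}

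\begin{proof}
In this proof constants may depend on the path.

\emph{Step 1: bounded solutions of the linearized equation.} Let $w\in\cM_{\bd_r}$, and let $f$ be smooth and exponentially decaying. Consider the smooth sections $\eta$ which vanish near $+\infty$ and equal a vertical model section near $-\infty$. They are test sections, and $D^*\eta$ decays exponentially. By \eqref{eq:key},
$$
\Big|\int\langle f,\eta\rangle\Big|\le C_1\|f\|_\Sigma\|D^*\eta\|_\Sigma.
$$
The Hahn--Banach theorem yields $\xi$ with $\|\xi\|_\ul\le C\|f\|_\Sigma$ and $\int\langle\xi,D^*\eta\rangle=\int\langle f,\eta\rangle$ for all such $\eta$. So $D\xi=f$, and by (b) the section $\xi$ converges exponentially to elements of \eqref{eq:ker}. By \eqref{eq:green}, its limit at $-\infty$ is orthogonal to the vertical vectors, hence horizontal. This is the linearization of the condition $\bar q=0$.

Thus the Fredholm operator in (c) has dense image, and is onto. The closure of the image of $w$ lies over the interior of $K$, so the constraint imposed by $K$ is open. It follows that
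$$
\cN=\{(r,w):w\in\cM_{\bd_r}\}
$$
is a manifold with boundary on which $r$ is a submersion. Its topology is that of uniform convergence with all derivatives, because the decay in Lemma~\ref{lem:length} is uniform once the action is close to its limit.

\emph{Step 2: bounded lifts of $\p_r$.} We show that each point of $\cN$ has a tangent vector $(1,\xi)$ with $\|\xi\|_\ul\le C$. The equation to be solved is $D\xi=-\p_r\cF$. On path (II) we have $|\p_r\cF|\le C|w_s|$, and it suffices to combine Step~1 with \eqref{eq:length}.

On path (I) the critical points move, and $\p_r\cF=-(\Omega(X_1-X_0),U,0)$ with $U=Y_1-Y_0$. Both $X_1-X_0$ and $\bar U$ are bounded by a multiple of the length of $\lambda(s,\cdot)$, hence by $C\|w_s(s)\|$. Let $\beta(s,\cdot)$ be the primitive of $-\eps(U-\bar U)$ with mean zero, and put $\xi_0=(0,0,\Pi\beta)$. This section is bounded. At each end it converges exponentially to $(0,0,\eps p_c)$, which is the velocity of the critical point. Moreover
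$$
D\xi_0=\big(0,-\eps^{-1}\nabla_\theta(\Pi\beta),\nabla_s(\Pi\beta)\big)=(0,U,0)+O\big(|w_s|+\|w_s(s)\|\big).
$$
So $f=-\p_r\cF-D\xi_0$ decays exponentially, and $\|f\|_\Sigma\le C$ by \eqref{eq:length}. Add to $\xi_0$ the solution provided by Step~1.

\emph{Step 3: completeness.} We may assume that $\cN$ is nonempty. Choose $y_0\notin A_H(\cP)$ between $A_H(P_+)$ and $A_H(P_-)$. By \eqref{eq:loj}, the set $\{y(0)=y_0\}$ is a global slice for the shift action on $\cN$. The norm $\|\xi\|_\ul$ is continuous on $T\cN$, convex on its fibres, and shift invariant. A partition of unity on the slice therefore gives a smooth shift invariant vector field $(1,\xi)$ on $\cN$ with $\|\xi\|_\ul\le C+1$.

Let $(r,w_r)$ be an integral curve, defined on an interval with endpoint $r_*$. In the ambient Euclidean space we have $\|w_r-w_{r'}\|_\ul\le C|r-r'|$. All derivatives of $w_r$ are uniformly bounded, by Lemma~\ref{lem:apriori} and (a). By interpolation, $w_r$ converges as $r\to r_*$, with all derivatives and uniformly on all of $Z$. The limit solves the equation for $\bd_{r_*}$ and lies over $K$. Because the convergence is uniform, the asymptotes of the limit are the limits of the asymptotes. So the integral curve converges in $\cN$ and can be continued.

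The flow therefore identifies all the fibres of $\cN\to[0,1]$. Evaluation along the flow gives the required homotopies.
\end{proof}

\subsection{Proof of the Main Theorem}
It remains to identify the starting point of path (I). The argument is modelled on the proof by Salamon and Zehnder~\cite{SZ} that the trajectories of a small autonomous Hamiltonian do not depend on $\theta$.

\begin{lemma}\label{lem:start}
For small $\eps$ and $\bd=(\eps,0,g_J)$, the elements of $\cM_\bd$ are exactly the maps $(u,\lambda,0)$ with $(u,\lambda)\in\cM(P_-,P_+)$.
\end{lemma}

\begin{proof}
These maps clearly belong to $\cM_\bd$. Conversely, let $w\in\cM_\bd$ and put $v=(v_1,v_2)=(\p_\theta\lambda,\nabla_\theta q)$. Since $t=0$, the asymptotes have $\lambda$ and $q$ constant, so $v$ decays exponentially. Also $Y=\vec\nabla F_{u(s)}(\lambda)$ depends on $\theta$ only through $\lambda$. Differentiating \eqref{E2} and \eqref{E3} in $\theta$ gives
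$$
L_2^+v=\big(\nabla_{v_1}\vec\nabla F_{u(s)},\ R(\p_s\lambda,v_1)q\big).
$$
By Lemmas~\ref{lem:garding} and~\ref{lem:apriori} and by \eqref{eq:lady}, we have $\|\nabla v\|_\eps\le C\|v\|+C\|v\|^{1/2}\|\nabla v\|^{1/2}$. Hence $\|\nabla_\theta v\|\le C\eps\|v\|$.

On each circle, $\bar v_1=0$ and $\bar v_2=-\int h(v_1,q)\,d\theta$, so $|\bar v_2|\le C\|v_1(s)\|$. Since $\|v_1(s)\|=\eps\|\nabla_sq(s)\|\le C\eps$, we also have
$$
\sup_\theta|v-\bar v|\le\int|\p_\theta v|\,d\theta\le\|\nabla_\theta v(s)\|+C\eps\|v(s)\|.
$$
Together these give $\|v\|\le C\|\nabla_\theta v\|+C\eps\|v\|\le C\eps\|v\|$. So $v=0$ for small $\eps$. By \eqref{E3}, $q$ is then parallel. It vanishes at $-\infty$, so $q=0$, and \eqref{E1}, \eqref{E2} reduce to \eqref{eq:par}.
\end{proof}

We can now conclude. By Proposition~\ref{prop:stab}(i), for all small $\eps$ the hypotheses of Proposition~\ref{prop:cont} hold along path (I). Indeed, otherwise we could choose $\eps_\nu\to0$ and $t_\nu$ for which isolation fails or \eqref{eq:key} fails with constant $\nu$. Fix such an $\eps$ for which Lemma~\ref{lem:start} also holds. In particular $(\eps,1,g_J)$ is regular. In the same way, Proposition~\ref{prop:stab}(ii) gives $k$ such that the hypotheses of Proposition~\ref{prop:cont} hold along path (II). Neither $\eps$ nor $k$ depends on $P_\pm$.

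The bijection of Lemma~\ref{lem:start} is a homeomorphism. It is also an immersion, since it is induced by an inclusion of Banach manifolds. So it is a diffeomorphism. Proposition~\ref{prop:cont} and the substitution which follows \eqref{eq:paths} now give
$$
\cM(P_-,P_+)\cong\cM_{(\eps,0,g_J)}\cong\cM_{(\eps,1,g_J)}\cong\cM_{(\eps,1,\eps g_{J_k})}\cong\tM(P_-,P_+;J_k\oplus I_\eps).
$$
This proves the theorem with $J'=J_k$.\hfill$\square$

\appendix

\section{Examples}\label{app:ex}

\subsection{Closed manifolds}
If $W$ and $\Lambda$ are closed, take $K=W\times\Lambda$ and let $[a,b]$ contain all critical values. For generic $(H,J,g)$, one structure $\tJ$ then realizes all the parametrized moduli spaces, and no restriction is placed on the images of the trajectories.

\subsection{Parametrized symplectic homology~\cite{BOt,BOg}}
Let $\Lambda$ be closed, and let $(W,d\alpha)$ be the completion of a Liouville domain, with radial coordinate $\rho$. Suppose that for $\rho\ge\rho_0$ we have $\alpha\circ J=d\rho$ and $H=\beta\rho+\beta'(\lambda)$, where $\beta>0$ is not a Reeb period. Take $K=\{\rho\le\rho_0+1\}\times\Lambda$.

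In Lemma~\ref{lem:osc}, choose frames whose first vector is proportional to $\vec\nabla\rho$ where $\rho\ge\rho_0$. Then $\alpha\circ J'=f\,d\rho$ there, with $f>0$, and the argument of Abouzaid and Seidel~\cite[Lemma~7.2]{AS} applies. Namely, let $u$ be the $W$-component of a Floer trajectory of $(\tH,\tJ)$. For a regular value $\rho_1>\rho_0$ of $\rho\circ u$, put $S=\{\rho\circ u\ge\rho_1\}$. Then
$$
\int_S|\p_su|^2=\int_{\p S}\alpha(du-X_H\otimes d\theta)=-\int_{\p S}f\,d(\rho\circ u)\circ j\le0,
$$
which forces $S$ to be empty. The same argument for \eqref{eq:par} gives (Isolation). So here too the Main Theorem concerns all trajectories on both sides.

\subsection{Rabinowitz--Floer homology~\cite{CF,AM}}
Let $\Lambda=\R$ and $H(\theta,x,\lambda)=\lambda H_0(x)$, where $H_0$ is a defining Hamiltonian for a hypersurface of restricted contact type in a convex exact manifold. The a priori bounds of~\cite{CF} provide an isolating set $K$ for each action interval. The structure $\tJ$ is invariant under translations of $p$, and the mean of $p$ is constant along trajectories by \eqref{E3}. So the condition $p_0=0$ amounts to dividing by these translations, as in~\cite{AM}. For Morse--Bott--Smale data, the Main Theorem identifies the Rabinowitz moduli spaces in the given action interval with moduli spaces of Floer trajectories over $K$ in the extended phase space.

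\section{The index at degenerate critical points}\label{app:index}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We use the linear version of path (I). As in~\cite[\S2.3]{BO}, in trivializations and up to a compact perturbation, $D_{(u,\lambda)}=\p_s+A(s)$ with
$$
A(s)(\zeta,\ell)=\big(J_0\p_\theta\zeta+S\zeta+\Gamma^T\ell,\ \overline{\Gamma\zeta+\Theta\ell}\big).
$$
Here $S$, $\Gamma$, $\Theta$ are matrix valued functions of $(s,\theta)$, with $S$ and $\Theta$ symmetric, and $A(\pm\infty)$ are the Hessians at $c_\pm$. Conjugating by the weight replaces these limits by $A(\pm\infty)\mp\delta_\pm$, which are bijective. The proof of~\cite[Theorem~2.6]{BOt} shows that the resulting operator is Fredholm. Its kernel and cokernel consist of exponentially decaying sections, so the index does not depend on $p$. We take $p=2$.

For loops $\ell$ in $\R^m$ put $T_t\ell=\bar\ell+t(\ell-\bar\ell)$. On loops in $\R^{2n+2m}$ consider the self-adjoint operators
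$$
\widetilde A_t(s)(\zeta,\ell,\pi)=\big(J_0\p_\theta\zeta+S\zeta+\Gamma^TT_t\ell,\ -\p_\theta\pi+T_t(\Gamma\zeta+\Theta T_t\ell),\ \p_\theta\ell\big).
$$
On the kernel of $\widetilde A_t(\pm\infty)$, the loop $\ell$ is constant, $(\zeta,\ell)$ lies in $\ker A(\pm\infty)$, and $\pi$ is determined up to a constant. So this kernel has dimension $\mathrm{null}(c_\pm)+m$ for every $t\in[0,1]$. The nonzero eigenvalues are therefore bounded away from zero uniformly in $t$. For small $\delta_\pm$, the operators $\p_s+\widetilde A_t$ are thus Fredholm on the weighted spaces~\cite[Theorem~A]{RS2}, and their index does not depend on $t$.

For $t=1$ we have an ordinary Cauchy--Riemann operator, whose limits generate the linearized flow of $\tH$ along the orbits over $c_\pm$. For bijective limits, the index of such an operator is the difference of the Robbin--Salamon indices~\cite{SZ,RS2}. Adding a small constant $\delta\neq0$ to an asymptotic operator changes its Robbin--Salamon index by $\frac12\sgn(\delta)$ times its nullity, since the crossing form of this deformation is the $L^2$-product on the kernel. Hence
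$$
\ind(\p_s+\widetilde A_1)=\mu(c_+)-\mu(c_-)-\tfrac12\sum_\pm\sgn(\delta_\pm)\big(\mathrm{null}(c_\pm)+m\big).
$$

For $t=0$ the operator is a direct sum of three operators. The first is $\p_s+A$, acting on $(\zeta,\bar\ell)$. The second is $\p_s$, acting on $\bar\pi$, and has index $-\frac m2\sum_\pm\sgn(\delta_\pm)$. The third is the standard Cauchy--Riemann operator on pairs $(\ell,\pi)$ of mean zero, and is invertible. Comparing the indices for $t=0$ and $t=1$ proves the formula.
\end{proof}

\end{document}
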